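\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\risk}{\mathfrak{M}}
\newcommand{\mloc}{M^{\mathrm{loc}}}

\title{A Short Proof of the Minimax Rate for Constrained Robust\\ Gaussian Mean Estimation up to the Breakdown Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Peng and Neykov. Suppose that the mean of $N$ Gaussian observations with covariance $\sigma^2I_n$ lies in a star-shaped set of diameter $d\le\infty$, and that an adversary replaces up to $k=\varepsilon N<N/2$ of them. Then the minimax squared error satisfies
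\[
\risk\asymp\Big(\delta_\varepsilon^{*2}\vee\sigma^2\varepsilon^2\log\frac{e}{1-2\varepsilon}\Big)\wedge d^2,
\]
where $\delta_\varepsilon^*$ is the critical radius of the local entropy at sample size $N-2k$. The upper bound uses one tournament on one net, with no tree, pruning, stopping rule or localization. The lower bound uses one coupling inequality twice. On both sides, submultiplicativity of the Gaussian tail handles all $\varepsilon\in[0,1/2)$ in a single computation. Bounded and unbounded sets are treated together, and all constants are explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in robust statistics is how much accuracy survives when an adversary rewrites a fraction $\varepsilon$ of a sample. At $\varepsilon=1/2$ any two means can be made to produce the same data, so the range of interest is $\varepsilon<1/2$. For a Gaussian mean in a star-shaped set, \citet{PrN} found the minimax rate when $\varepsilon$ keeps a fixed distance from $1/2$, and \citet{PeN} found it for every $\varepsilon<1/2$. The second proof is built on the first, and tracks the dependence on $\varepsilon$ through its multiscale construction. This paper proves the full theorem directly, using no result from either work.

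\subsection{Problem Setup}

The model and the risk are those of \citet{PeN}.

\begin{definition}[Corrupted Gaussian Sample]\label{def:model}
Fix $K\subseteq\R^n$, $\sigma>0$ and integers $0\le k<N/2$, and put $\varepsilon:=k/N$. The clean observations $\tilde X_1,\dots,\tilde X_N$ are independent with law $\cN(\mu,\sigma^2I_n)$, where $\mu\in K$. An adversary $\mathcal C$ outputs $X=(X_1,\dots,X_N)$ with $X_i\ne\tilde X_i$ for at most $k$ indices. It may be randomized, and it knows $\mu$, the clean observations and the estimator.
\end{definition}

An estimator $\hat\mu$ sees $X$ and may depend on $K,N,k,\sigma$. The minimax risk is
\[
\risk:=\inf_{\hat\mu}\sup_{\mu\in K}\sup_{\mathcal C}\E\|\hat\mu(X)-\mu\|^2 .
\]

\subsection{Notation}

The norm is Euclidean, $B(x,r)$ is a closed ball, and $d\in[0,\infty]$ is the diameter of $K$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $\asymp$ denotes equality up to absolute constant factors. The standard normal density and distribution function are $\phi$ and $\Phi$.

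\begin{definition}[Star-Shaped Set]
The set $K$ is star-shaped if it has a center, that is, a point $x^*\in K$ with $x^*+\lambda(x-x^*)\in K$ for all $x\in K$ and $\lambda\in[0,1]$.
\end{definition}

\begin{definition}[Local Metric Entropy]
A $t$-packing is a set whose distinct points are at least $t$ apart. For $r>0$, let $\mloc(r,c)$ be the largest size of an $(r/c)$-packing contained in $K\cap B(\nu,r)$ for some $\nu\in K$, and let $\mloc(0,c):=1$. Its logarithm is the local metric entropy.
\end{definition}

Comparing volumes gives $\mloc(r,c)\le(1+2c)^n$, so a largest packing exists.

\subsection{Related Work}

Estimation by robust tests between the points of a net goes back to \citet{LeCam} and \citet{Birge83}. Our estimator is a T-estimator in the sense of \citet{Birge06}: on a countable net, it selects the point whose farthest successful rival is nearest. The selection rule and its analysis by a union bound over shells both come from that theory. For constrained Gaussian means, \citet{Neykov} worked instead with successively finer local packings. \citet{PrN} arranged such packings in a pruned tree and applied the same type of selection rule, with a majority test, at each level. \citet{PeN} kept this construction. We retain the majority test, and we reprove two elementary observations of \citet[Lemmas 1.3 and 1.4]{PrN} about star-shaped sets.

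For the lower bound, the idea of drawing a second mean from the posterior given $N-2k$ observations is due to \citet{PeN}. Couplings in Hamming distance were used for robust lower bounds by \citet{ASZ}. \citet[Theorem 5.1 and Section 8.3]{Hammami} corrupts two clean samples into a common one, both for a maximal coupling and for the posterior construction. Our Lemma~\ref{lem:coupling} is the common form of those two arguments. In place of Fano's inequality we use a standard second-moment bound; see \citet{Guntuboyina} for inequalities of this kind.

The subject of \citet{Hammami} is anisotropic noise, with matching rates for special sets such as balls in subspaces. The finite-net bound given there for general compact sets can lose a logarithm and can fail near $\varepsilon=1/2$ (Remark 6.2 there), so it does not yield the present theorem. That paper also contains the closest versions of our two binomial estimates, proved by separating two regimes (Theorem 5.2) and four regimes (inequality (35)). The worst-case bias of the median is classical \citep{Huber}, and \citet{CRIMED} prove concentration of the median for all $\varepsilon<1/2$ under mixture contamination. Bounding the normal integral by comparing a square with a disc is also classical; see \citet{Polya}.

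\subsection{Contributions and Organization}

The rate belongs to \citet{PeN}. Our contribution is a proof that is simpler in three respects.

First, one net is enough. The local entropy bounds the number of net points in balls of every radius, and the error of the majority test is summable over the entire net. This removes the pruned tree and its stopping conditions. For unbounded $K$ it also removes the localization set, the forest of trees and the fallback estimator.

Second, the range of $\varepsilon$ is never split. We measure contamination by the quantile $\Phi^{-1}(1/2+\varepsilon)$. The single inequality \eqref{eq:submult} below then reduces the test bound to Markov's inequality, and the contamination lower bound to Chebyshev's inequality. This replaces the calibration of $\varepsilon$-dependent constants and every appeal to the earlier theorem for $\varepsilon$ away from $1/2$.

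Third, the second-moment bound works for every packing with at least two points. Small critical radii therefore need no separate argument, and any $c\ge2$ is allowed in the local entropy.

Section~\ref{sec:main} states the theorem and the steps of its proof, and Section~\ref{sec:discussion} comments on the method. Appendix~\ref{app:properties} proves the elementary facts that we use. Appendices~\ref{app:lower} and~\ref{app:upper} prove the lower and upper bounds.

\section{Main Results}\label{sec:main}

\begin{theorem}[Minimax Rate]\label{thm:main}
In the model of Definition~\ref{def:model}, let $K$ be star-shaped with diameter $d\le\infty$, and let $c\ge2$. Define
\[
\delta_\varepsilon^*:=\sup\Big\{r\ge0:\ (1-2\varepsilon)\frac{Nr^2}{\sigma^2}\le\log\mloc(r,c)\Big\},
\qquad b_\varepsilon:=\Phi^{-1}\Big(\frac12+\varepsilon\Big),
\]
and $R:=(\delta_\varepsilon^*\vee\sigma b_\varepsilon)\wedge d$. Then
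\begin{equation}\label{eq:explicit}
\frac{R^2}{80c^2}\le\risk\le(75R)^2 .
\end{equation}
In particular, when $c\ge2$ is any absolute constant,
\begin{equation}\label{eq:rate}
\risk\asymp\Big(\delta_\varepsilon^{*2}\vee\sigma^2\varepsilon^2\log\frac{e}{1-2\varepsilon}\Big)\wedge d^2 .
\end{equation}
\end{theorem}

Statement \eqref{eq:rate} is Theorem 2.1 of \citet{PeN}. Dividing $K$ and the data by $\sigma$ divides both $R^2$ and $\risk$ by $\sigma^2$, so \emph{from now on $\sigma=1$}. We abbreviate
\[
m:=N-2k,\qquad\delta:=\delta_\varepsilon^*,\qquad b:=b_\varepsilon,\qquad G(t):=2(1-\Phi(t)).
\]
Thus $\delta=\sup\{r\ge0:mr^2\le\log\mloc(r,c)\}$, which is finite, and $G$ is the two-sided normal tail. Both halves of the proof use the relations
\begin{equation}\label{eq:submult}
NG(b)=m,\qquad G(s+t)\le G(s)G(t)\quad(s,t\ge0).
\end{equation}
The identity restates the definition of $b$, and the inequality is Lemma~\ref{lem:gauss}(i). Together they say that, on average, no more of $N$ standard Gaussians exceed $b+s$ than of $m$ standard Gaussians exceed $s$. This accounts for the bias $b$ and the effective sample size $m$ at the same time.

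\subsection{Example}

For $K=\R^n$, comparing volumes gives $c^n\le\mloc(r,c)\le(1+2c)^n$ for all $r>0$, so $\risk\asymp(n/m)\vee b^2$. This is $n/N$ when $k=0$, and is of order $n\vee\log N$ when $N=2k+1$. The rates for balls and sparse vectors are worked out in \citet[Section 2.1]{PeN}.

\subsection{Lower Bound}

Two samples that agree in $m$ positions can be corrupted into the same data. Both components of the lower bound follow from this.

\begin{lemma}[Coupling Bound]\label{lem:coupling}
Let $(V,Y)$ and $(V',Y')$ be defined on one probability space, where $V$ and $V'$ take finitely many values in $K$, and
\[
Y\mid V\sim\cN(V,I_n)^{\otimes N},\qquad Y'\mid V'\sim\cN(V',I_n)^{\otimes N}.
\]
Let $A$ be the event that $Y_i=Y_i'$ for at least $m$ indices $i$. Then $\risk\ge\frac14\E\big[\|V-V'\|^2\mathbf 1_A\big]$.
\end{lemma}

\paragraph{Information Theoretic Component}
Here the two samples share their first $m$ observations, and the two means are drawn from a local packing.

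\begin{lemma}[Entropy Lower Bound]\label{lem:entropy}
$\risk\ge\delta^2/(80c^2)$.
\end{lemma}

\paragraph{Contamination Component}
Here the two means are fixed, and the samples are coupled one observation at a time.

\begin{lemma}[Contamination Lower Bound]\label{lem:contamination}
$\risk\ge(b\wedge d)^2/48$.
\end{lemma}

\subsection{Upper Bound}

Say that $y$ \emph{beats} $x$ if $\|X_i-y\|\le\|X_i-x\|$ for at least $N/2$ indices $i$. Every point beats itself, and of any two points at least one beats the other.

\begin{lemma}[Majority Test]\label{lem:test}
Let $x,y\in\R^n$ and $s>0$ satisfy $\frac12\|y-x\|\ge\|x-\mu\|+b+s$. Then, for every adversary,
\[
\PP(y\text{ beats }x)\le e^{-ms^2/8}.
\]
\end{lemma}

Fix $\rho>\delta\vee b$. Let $S$ be a subset of $K$ whose distinct points are more than $\rho$ apart, and which is maximal under inclusion. It may be infinite. Define
\begin{equation}\label{eq:estimator}
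T(x):=\sup\{\|y-x\|:\ y\in S\text{ beats }x\}\in[0,\infty],\qquad\hat\mu\in\operatorname*{arg\,min}_{x\in S}T(x).
\end{equation}

\begin{theorem}[Minimax Upper Bound]\label{thm:upper}
The minimizer in \eqref{eq:estimator} exists and can be chosen measurably. For every $\mu\in K$ and every adversary, $\E\|\hat\mu-\mu\|^2\le(75\rho)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R\le\delta\vee(b\wedge d)$, Lemmas~\ref{lem:entropy} and~\ref{lem:contamination} give the left side of \eqref{eq:explicit}. For the right side, let $\rho\downarrow\delta\vee b$ in Theorem~\ref{thm:upper}, and note that a constant estimator with value in $K$ has risk at most $d^2$. Lemma~\ref{lem:gauss}(iii) turns \eqref{eq:explicit} into \eqref{eq:rate}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The star shape of $K$ enters only through Lemma~\ref{lem:star}, and $K$ need not be closed. We have not optimized the constants, and we make no claim of computational efficiency.

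The estimator uses $\sigma$ and $k$ only to choose the resolution of the net, as the definition of $\risk$ permits. The tree of \citet{PrN} has an advantage outside the scope of Theorem~\ref{thm:main}: for bounded $K$ and $\varepsilon$ away from $1/2$, it attains the rate without knowing either parameter. We do not address adaptation here.

\section*{Declaration of AI Use}

The text and proofs of this paper were produced by an AI model.

\appendix

\section{Useful Properties}\label{app:properties}

\begin{lemma}[Star-Shaped Sets]\label{lem:star}
Let $K$ be star-shaped.
\begin{itemize}
\item[(i)] The function $r\mapsto\mloc(r,c)$ is non-increasing on $(0,\infty)$.
\item[(ii)] For every finite $t$ with $0\le t\le d/3$, there are $v,v'\in K$ with $\|v-v'\|=t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\lambda\in(0,1]$, the map $x\mapsto x^*+\lambda(x-x^*)$ sends $K$ into itself and multiplies distances by $\lambda$. It therefore turns a local packing at radius $r$ into one of the same size at radius $\lambda r$.

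(ii) Since $\sup_{x\in K}\|x-x^*\|\ge d/2$, some segment from $x^*$ in $K$ has length at least $t$.
\end{proof}

\begin{lemma}[Gaussian Tail]\label{lem:gauss}
For $s,t\ge0$ and $0\le\varepsilon<1/2$:
\begin{itemize}
\item[(i)] $G(s+t)\le G(s)G(t)$;
\item[(ii)] $e^{-t^2}\le1-(1-G(t))^2\le e^{-t^2/2}$;
\item[(iii)] $\frac43\varepsilon^2\log\frac e{1-2\varepsilon}\le b^2\le8\varepsilon^2\log\frac e{1-2\varepsilon}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ratio $G(t)/\phi(t)=2\int_0^\infty e^{-tu-u^2/2}\,du$ decreases in $t$, and hence so does $(\log G)'=-2\phi/G$. Thus $\log G$ is concave and vanishes at $0$, which makes it subadditive.

(ii) The middle expression is the probability that a standard Gaussian vector in the plane falls outside $[-t,t]^2$. This square lies between the centered discs of radii $t$ and $\sqrt2\,t$. The probability of falling outside the centered disc of radius $r$ is $e^{-r^2/2}$.

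(iii) Put $x:=2\varepsilon=1-G(b)$ and $\ell:=-\log(1-x^2)\ge x^2$. Part (ii) at $t=b$ gives $\ell\le b^2\le2\ell$. The claim follows because
\[
\ell=x^2\Big(1+\sum_{j\ge1}\frac{x^{2j}}{j+1}\Big)\le x^2\log\frac e{1-x}=x^2\big(1+\log(1+x)+\ell\big)\le3\ell.\qedhere
\]
\end{proof}

\section{Proof of Lower Bound}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
On $A$, the samples $Y$ and $Y'$ differ in at most $2k$ positions. Let $X=X'$ agree with $Y'$ in the first $k$ of these positions (in all of them, if there are fewer), and with $Y$ elsewhere. Off $A$, let $X=Y$ and $X'=Y'$.

Then $X$ always differs from $Y$ in at most $k$ positions, so sampling from the conditional law of $X$ given $(V,Y)$ is an admissible adversary. The same holds for $X'$ given $(V',Y')$. The worst-case risk of any estimator $\hat\mu$ is therefore at least
\[
\tfrac12\E\big[\|\hat\mu(X)-V\|^2+\|\hat\mu(X')-V'\|^2\big].
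\]
On $A$ the two estimates coincide, so the sum in brackets is at least $\frac12\|V-V'\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
It suffices to show $\risk\ge r^2/(80c^2)$ for every $r>0$ with $mr^2\le\log\mloc(r,c)$. By Lemma~\ref{lem:star}(i), the integer $M:=\mloc(r/2,c)$ is at least $e^{mr^2}$, and so $M\ge2$. Choose an $r/(2c)$-packing $v_1,\dots,v_M$ in some set $K\cap B(\nu,r/2)$.

Draw $V$ uniformly from the packing, and then $Z\sim\cN(V,I_n)^{\otimes m}$. Given $(V,Z)$, draw $V'$ from the posterior $\pi_j(Z):=\PP(V=v_j\mid Z)$. Then $(V',Z)$ has the same law as $(V,Z)$. Extend $Z$ to $Y$ by $2k$ fresh draws from $\cN(V,I_n)$, and to $Y'$ by $2k$ fresh draws from $\cN(V',I_n)$. Lemma~\ref{lem:coupling} applies, and $A$ always occurs.

Let $L_j$ be the density of $\cN(v_j,I_n)^{\otimes m}$ with respect to $Q:=\cN(\nu,I_n)^{\otimes m}$. Then $\E_QL_j^2=e^{m\|v_j-\nu\|^2}\le e^{mr^2/4}\le M^{1/4}$, so
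\[
\PP(V=V')=\frac1M\E_Q\sum_j\pi_jL_j\le\frac1M\E_Q\max_jL_j\le\frac1M\Big(\sum_j\E_QL_j^2\Big)^{1/2}\le M^{-3/8}<\frac45 .
\]
Hence $\risk\ge\frac14\cdot\frac15\cdot\big(\frac r{2c}\big)^2=r^2/(80c^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contamination}]
By Lemma~\ref{lem:star}(ii), there are $v,v'\in K$ at distance $t:=b\wedge(d/3)$. The minimum of the densities of $\cN(v,I_n)$ and $\cN(v',I_n)$ has integral $g:=G(t/2)$, as one sees by splitting $\R^n$ along the hyperplane that bisects $v$ and $v'$. Let $(Y_i,Y_i')$, $1\le i\le N$, be independent maximal couplings of these two laws. The number $W$ of indices with $Y_i=Y_i'$ is then $\mathrm{Binomial}(N,g)$.

By \eqref{eq:submult}, $Ng^2\ge NG(t)\ge NG(b)=m$. So the variance $\tau:=Ng-Ng^2$ of $W$ is at most $\E W-m$. Chebyshev's inequality gives
\[
\PP(W\le m-1)\le\PP(\E W-W\ge\tau+1)\le\frac{\tau}{(\tau+1)^2}\le\frac14 .
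\]
Lemma~\ref{lem:coupling} with $V=v$ and $V'=v'$ now yields $\risk\ge\frac3{16}t^2\ge(b\wedge d)^2/48$.
\end{proof}

\section{Proof of Upper Bound}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $u:=(y-x)/\|y-x\|$, and let $W$ count the indices $i$ with $\langle\tilde X_i-\mu,u\rangle\ge b+s$. If $\|\tilde X_i-y\|\le\|\tilde X_i-x\|$, then $\langle\tilde X_i-x,u\rangle\ge\frac12\|y-x\|$, so $i$ is counted by $W$. At most $k$ observations are altered. Hence $y$ can beat $x$ only if $W\ge N/2-k=m/2$.

Put $g:=G(s)\in(0,1)$. The variable $W$ is binomial, and $\E W=NG(b+s)/2\le mg/2$ by \eqref{eq:submult}. Markov's inequality and $1+z\le e^z$ give
\[
\PP(W\ge m/2)\le g^{m/2}\,\E g^{-W}\le g^{m/2}e^{(1/g-1)\E W}\le\big(ge^{1-g}\big)^{m/2}.
\]
Write $\theta:=1-g$. Since $2\theta\le\log\frac{1+\theta}{1-\theta}$, Lemma~\ref{lem:gauss}(ii) gives
\[
\big(ge^{1-g}\big)^2=(1-\theta)^2e^{2\theta}\le1-\theta^2\le e^{-s^2/2}.
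\]
Raising this to the power $m/4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $M:=\mloc(\rho,c)$. Since $\rho>\delta$, we have $\log M<m\rho^2$.

\emph{Counting the net.} Let $x\in K$ and $r\ge\rho$. By Lemma~\ref{lem:star}(i), a largest $(r/c)$-packing in $K\cap B(x,r)$ has at most $M$ points. As $c\ge2$, the balls of radius $r/2$ around these points cover $K\cap B(x,r)$. Iterating, we cover $K\cap B(x,2^{j-1}\rho)$ by at most $M^j$ balls of radius $\rho/2$. Each of these contains at most one point of $S$. Since $j\le2^{j-1}$,
\begin{equation}\label{eq:count}
|S\cap B(x,j\rho)|\le M^j\qquad(x\in K,\ j=1,2,\dots).
\end{equation}
In particular, $S$ is countable and its bounded subsets are finite.

\emph{The minimizer.} Of any $x,y\in S$ one beats the other, so $\|x-y\|\le T(x)\vee T(y)$. For $t<\infty$ the set $\{x\in S:T(x)\le t\}$ is therefore bounded, hence finite. It follows that $T$ attains its minimum in $[0,\infty]$. Taking the first minimizer in a fixed enumeration of $S$ makes $\hat\mu$ measurable. Moreover,
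\begin{equation}\label{eq:select}
\|\hat\mu-x\|\le T(\hat\mu)\vee T(x)=T(x)\qquad\text{for every }x\in S.
\end{equation}

\emph{The risk.} Fix $\mu\in K$ and an adversary. By maximality of $S$, there is a nonrandom $x\in S$ with $\|x-\mu\|\le\rho$. If $M=1$, then $S=\{x\}$ by \eqref{eq:count} and we are done, so assume $M\ge2$.

For $j\ge74$, let $E_j$ be the event that $x$ is beaten by some $y\in S$ with $(j-1)\rho<\|y-x\|\le j\rho$. There are at most $M^j$ such points $y$. Since $\|x-\mu\|+b\le2\rho$, Lemma~\ref{lem:test} applies to each of them with $s=(j-5)\rho/2$. Using $m\rho^2>\log M$ and $(j-5)^2\ge64j$, we obtain
\[
\PP(E_j)\le M^j\exp\Big(-\frac{m\rho^2(j-5)^2}{32}\Big)\le M^{j}M^{-2j}\le2^{-j}.
\]
By definition, $T(x)^2\le(73\rho)^2+\sum_{j\ge74}(j\rho)^2\mathbf 1_{E_j}$. Therefore
\[
\E\,T(x)^2\le\rho^2\Big(73^2+\sum_{j\ge74}j^22^{-j}\Big)\le(74\rho)^2 .
\]
Finally, \eqref{eq:select} gives $\|\hat\mu-\mu\|\le T(x)+\rho$, and the triangle inequality in $L^2$ gives $\E\|\hat\mu-\mu\|^2\le(75\rho)^2$.
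\end{proof}

\end{document}
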